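\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{subsection}
\numberwithin{equation}{subsection}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\sigma}
\newcommand{\pre}{\preccurlyeq}

\begin{document}

\title[Staircase braids and cables]{Staircase braids, closed orbits, cables, and fibered positive links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two questions of Bode and Tru\"ol on $\T$-positive links are answered. Every fibered positive link is $\T$-positive. If the $(p,q)$-cable of a knot $K$ is $\T$-positive, then $q$ is at least the braid index of $K$; but $q$ can be far smaller than the number of strands of any staircase braid for $K$.
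\end{abstract}

\maketitle

\section{Introduction; statement of results}

A braid in $B_n$ is \emph{band-positive} (see \S\ref{bands}) if it is a product of Birman--Ko--Lee generators. It is a \emph{staircase} if it is $\delta_n=\s_1\cdots\s_{n-1}$ times a band-positive braid. A link is \emph{$\T$-positive} (resp., \emph{$\T$-homogeneous}) if it is the closure of a positive (resp., homogeneous) word in the generators attached to the edges of a planar tree (see \S\ref{espaliers}). The $\T$-positive links are exactly the boundaries of positive Hopf-plumbed baskets \cite{Ru}, and exactly the closures of staircases \cite{Ba}. They are fibered and strongly quasipositive, and they include all non-split closures of positive braids. Write $b(L)$ for the braid index of $L$. If $L$ is $\T$-positive, write $s(L)\ge b(L)$ for the least number of strands of a staircase with closure $L$.

Bode and Tru\"ol \cite{BT} pose two questions about this class. They verify that fibered positive knots with at most $12$ crossings, or of braid index at most $3$, are $\T$-positive, and ask whether some fibered positive knot is not \cite[Question~1.8]{BT}. They prove that if $K$ is the closure of an $n$-strand staircase, then the cable $K_{p,q}$ is $\T$-positive for $q\ge n$, and ask whether $q\ge n$ is necessary \cite[Proposition~1.5, Question~1.6]{BT}, as it is for the trefoil with $n=2$. Since a staircase can always be stabilized, we understand the second question with $n=s(K)$.

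\begin{mainthm}
\emph{(1)} Every fibered homogeneous link is $\T$-homogeneous, and every fibered positive link is $\T$-positive.

\emph{(2)} Let $K$ be a knot, and let $p\ge2$ and $q\ge1$ be coprime.
\emph{(A)} If $K_{p,q}$ is $\T$-positive, then $q\ge b(K)$.
\emph{(B)} If $K$ is the closure of a band-positive $\beta\in B_n$ such that $\beta^p$ is a staircase, and $q\ge n$, then $K_{p,q}$ is $\T$-positive.

\emph{(3)} For each $m\ge4$ there is a $\T$-positive knot $K_m$ with
\[ s(K_m)\ge 2m+2,\qquad b(K_m)\le m+5, \]
whose $(p,q)$-cable is $\T$-positive for all coprime $p\ge2$ and $q\ge m+5$.
\end{mainthm}

Thus the condition $q\ge s(K)$ is necessary and sufficient when $s(K)=b(K)$, for instance for positive torus knots, but it is not necessary in general. Part (3) also shows that a $\T$-positive knot need not have a staircase of minimal braid index, and that $s-b$ is unbounded.

Conventions and quoted results are collected in \S\ref{prelims}. Part (1) is elementary and occupies \S\ref{grafting}. Part (2B) is proved by braid algebra in \S\ref{cables}. The lower bounds come from \S\ref{orbits}, where we show that the fibration of a staircase closure is transverse to a flow whose closed orbits of period $k$ are closed braids with at most $k$ strands. The knots $K_m$ are constructed in \S\ref{examples}.

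\section{Preliminaries}\label{prelims}

\subsection{Conventions}
Links are oriented, and $E(L)$ is the exterior of $L\subset S^3$. The class $\ell\in H^1(E(L))$ is linking number with $L$. The cable $K_{p,q}$ winds $p$ times longitudinally. Braid words are read from left to right, and $\s_i$ is a counterclockwise half twist. The half twist on $n$ strands is $\Delta_n=\delta_n\delta_{n-1}\cdots\delta_2$.

\subsection{Bands; staircases}\label{bands}
For $i<j$, the \emph{band} $a_{i,j}$ is
\[ (\s_i\cdots\s_{j-2})\,\s_{j-1}\,(\s_i\cdots\s_{j-2})^{-1}. \]
If the punctures lie on the real axis, $a_{i,j}$ is the half twist along an arc in the lower half-plane. If they are the vertices of a regular $n$-gon, it is the half twist along a chord, and $\delta=\delta_n$ is rotation by $2\pi/n$. Write $x\pre y$ if $x^{-1}y$ is band-positive. We use three standard facts \cite{BKL}.
\begin{itemize}
\item[(G1)] Conjugation by $\delta$ permutes the bands.
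\item[(G2)] $(B_n,\pre)$ is a lattice.
\item[(G3)] If $x$ is obtained from $\s_1\cdots\s_{n-1}$ by deleting letters, then $x^{-1}\delta$ and $\delta x^{-1}$ are band-positive.
\end{itemize}
By (G1), a product of band-positive braids is a staircase as soon as one factor is $\delta$.

\begin{lem}\label{root}
If $\delta^p\pre\kappa^p$ for some $p\ge1$, then $\kappa$ is conjugate to a staircase.
\end{lem}
\begin{proof}
This is a case of a result of Lee and Lee \cite{LL}; here is a direct argument. Let $x=\bigwedge_{k=0}^{p-1}\kappa^k\delta^{-k}$. The map $y\mapsto\kappa y\delta^{-1}$ is a lattice automorphism, and $x\pre1\pre\kappa^p\delta^{-p}$. So
$x\pre\bigwedge_{k=1}^{p}\kappa^k\delta^{-k}=\kappa x\delta^{-1}$.
Thus $x^{-1}\kappa x\delta^{-1}$ is band-positive.
\end{proof}

\begin{lem}\label{absorb}
For $1\le j<n$, the braid $G_{n,j}:=\s_j^{1-j}\Delta_n$ is a staircase. Hence $\s_j^{-j}\Delta_n$ is band-positive.
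\end{lem}
\begin{proof}
The second statement follows from the first by (G3). The first is clear for $j=1$. For $j>1$ we have $\s_j\delta_n=\delta_n\s_{j-1}$, so $G_{n,j}=\delta_n\s_{j-1}^{-(j-1)}\Delta_{n-1}$, and induction applies.
\end{proof}

\subsection{Espaliers}\label{espaliers}
Following \cite{Ru}, an \emph{espalier} $T$ is a tree with vertices $1,\dots,n$ on the real axis and with non-crossing edges in the lower half-plane. Consider words in the bands $a_{i,j}^{\pm1}$, where $\{i,j\}$ runs over the edges of $T$. Such a word is \emph{homogeneous} if every edge occurs, each with only one sign. It is \emph{positive} if moreover all the signs are positive. Its \emph{braided surface} consists of $n$ parallel disks and one half-twisted band for each letter. A link is \emph{$\T$-homogeneous} (resp., \emph{$\T$-positive}) if it is the closure of a homogeneous (resp., positive) word for some espalier.

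We use without further comment Banfield's theorem that a link is $\T$-positive iff it is the closure of a staircase \cite[Corollary~5.11]{Ba}.

\subsection{Transverse flows}\label{flows}
Let $K$ be a fibered knot. A \emph{transverse flow} is the flow of a vector field on $E(K)$ which is tangent to the boundary and positively transverse to the fibers of some fibration inducing $\ell$. The \emph{period} of a closed orbit $\gamma$ is $\ell(\gamma)$. The fibration is unique up to isotopy \cite{Wa}, and transversality is a convex condition. So any two transverse flows are joined by a path of transverse flows.

We need the following facts from Nielsen theory \cite{Ji}, valid for the suspension flow of any diffeomorphism of a compact surface. The closed orbits which cross the fiber once correspond to fixed points. Those in a given free homotopy class form a Nielsen class; they are homotopic as sections of the fibration, hence isotopic. The fixed point index of the class, which we call the \emph{index} of the free homotopy class, is unchanged by isotopy of the diffeomorphism. A class of non-zero index contains an orbit.

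For higher periods we use a form of the continuation principle of Asimov and Franks \cite{AF}.

\begin{lem}\label{continue}
Let $\gamma$ be a non-degenerate closed orbit of a transverse flow. Suppose that its free homotopy class contains no other closed orbit, is not peripheral, and is not a proper power. Then every transverse flow has a closed orbit isotopic to $\gamma$ in $E(K)$.
\end{lem}
\begin{proof}
Join the given flow $X_0$ to another, $X_1$, by a path $X_t$ of transverse flows. The closed orbits of the $X_t$ in the class of $\gamma$ have a fixed period, so they form a compact set. By hypothesis they are embedded and avoid the boundary. After an arbitrarily small perturbation of the path, fixed near $t=0$, the pairs $(t,\text{orbit})$ therefore form a compact $1$-manifold with boundary over $t=0,1$. It has exactly one boundary point over $t=0$. The component through that point thus ends over $t=1$, and gives an isotopy from $\gamma$ to an orbit of the perturbed $X_1$.

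As the perturbation tends to zero, a subsequence of these orbits converges in $C^1$ to a closed orbit of $X_1$ in the same class. The limit is embedded, since the class is not a proper power. So it too is isotopic to $\gamma$.
\end{proof}

\section{Grafting and homogeneous diagrams}\label{grafting}

\subsection{Grafts}
Let $S$ be a Seifert surface decomposed into disks and bands. Let $Z$ be one of the disks, and choose $k\ge1$ points of $\partial Z$ away from the bands. Take a nearby parallel copy $Z'$ of $Z$, on either side and with the same orientation. Join $\partial Z$ to $\partial Z'$ at the chosen points by $k$ short half-twisted bands, all of one sign. Call the result a \emph{graft} on $S$. Up to isotopy it depends only on the side, the sign, and the arcs of $\partial Z\cap\partial S$ containing the points. (The inverse operation, splitting off a terminal edge of an espalier, is used in \cite[\S6.2]{Ru}.) In this section, isotopies respect the decompositions into disks and bands.

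\begin{lem}\label{graftword}
A graft on the braided surface of a homogeneous word is isotopic to the braided surface of a homogeneous word, whose new letters have the sign of the graft.
\end{lem}
\begin{proof}
Let $Z$ be the $i$th disk. Slide each chosen point, within its arc of $\partial Z\cap\partial S$, to the edge of $Z$ along which bands are attached. Arrange that their heights differ from each other and from those of all the bands. Then the graft is the braided surface obtained by adding a vertex at $i\pm\frac12$ and inserting, at those heights, $k$ equal letters joining it to $i$. The new edge joins adjacent vertices, so it crosses no old edge. The enlarged tree is therefore an espalier.
\end{proof}

\subsection{Diagrams}
For a connected diagram $D\subset S^2$, let $F(D)$ be the surface given by Seifert's algorithm. We cap all the Seifert circles by disjoint disks in one ball $B_+$ bounded by $S^2$. The \emph{Seifert graph} has a vertex for each circle and a signed edge for each crossing. It is \emph{reduced} by identifying edges with the same endpoints. The diagram is \emph{homogeneous} if each block of its Seifert graph has edges of only one sign. A link is \emph{homogeneous} if it has such a diagram, as positive and alternating links do.

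\begin{lem}\label{leaf}
Suppose that all crossings at a Seifert circle $v$ have one sign and join $v$ to one circle $u$. Let $D'$ be obtained by smoothing these crossings and deleting $v$. Then $F(D)$ is isotopic to a graft on $F(D')$, of that sign.
\end{lem}
\begin{proof}
Since $D$ is connected, the side of $v$ away from $u$ is empty. The caps of $D'$ cut $B_+$ into balls. Let $B$ be the one containing the cap of $v$. The cap of $u$ is a disk in the sphere $\partial B$. On that sphere, $u$ and $v$ cobound an annulus, which the crossings at $v$ cut into disks.

Move $v$ across these disks until it is close and parallel to $u$, keeping those crossings fixed. Do this just inside $B$, so as to avoid the other caps and bands. Since $B$ is a ball, the cap of $v$ can then be made close and parallel to the cap of $u$. The two circles are coherently oriented, so the result is a graft.
\end{proof}

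\begin{thm}\label{homog}
Let $D$ be a homogeneous diagram of a fibered link. Then $F(D)$ is isotopic to the braided surface of a homogeneous word for some espalier, with one strand for each Seifert circle and one letter, of the same sign, for each crossing.
\end{thm}
\begin{proof}
A fibered link is not split, so $D$ is connected. By \cite{Cr}, $F(D)$ has maximal Euler characteristic, and so is the fiber surface. It is a Murasugi sum of the surfaces of the blocks of the Seifert graph, and by \cite{Ga} each summand is a fiber surface. The surface of a block of one sign is a fiber surface only if its reduced graph is a tree \cite{Fu}. Hence the reduced Seifert graph of $D$ is a tree, and parallel edges have equal signs.

Now induct on the number of Seifert circles, starting from a disk. Apply \ref{leaf} to an endpoint of the tree, and then apply \ref{graftword}.
\end{proof}

\section{Cables of braids}\label{cables}

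\subsection{The cabling homomorphism}
Divide $pn$ strands into $n$ consecutive bundles of $p$ strands. Let $d_i$ be $\delta_p$ performed in the $i$th bundle, so that $d_i^p$ is the full twist of that bundle. Put $d=d_1\cdots d_n$.

Let $c(\s_i)\in B_{pn}$ be the parallel crossing of bundles $i$ and $i+1$, with one negative full twist in the bundle which moves to the left. In both $\s_i\s_{i+1}\s_i$ and $\s_{i+1}\s_i\s_{i+1}$, the three strands move left $0$, $1$, and $2$ times respectively. So $c$ extends to a homomorphism $B_n\to B_{pn}$. Conjugation by $c(\beta)$ permutes the $d_i$ and fixes $d$.

The negative twists cancel the writhe of $\beta$. So if $\beta$ closes to a knot $K$, then $c(\beta)d_1^{q_1}\cdots d_n^{q_n}$ closes to $K_{p,q}$, where $q=\sum q_i$.

\begin{lem}\label{cabledelta}
We have $\delta_{pn}^p=c(\delta_n)d^p$, and $c$ preserves band-positivity.
\end{lem}
\begin{proof}
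Both sides of the identity move the first bundle across all the others while giving it one full twist, and leave the others untwisted.

For $n=2$, the identity and (G1), (G3) show that $c(\s_1)=\delta_{2p}^p(d_1d_2)^{-p}$ is band-positive. The same then holds for each $c(\s_i)$. Since $a_{1,j}=\delta_j\s_{j-1}\delta_j^{-1}$, the identity for $j$ bundles gives
$c(a_{1,j})=\delta_{pj}^p\,c(\s_{j-1})\,\delta_{pj}^{-p}$,
which is band-positive by (G1). Shifting indices handles $a_{i,j}$.
\end{proof}

\subsection{A sufficient condition}
The following extends \cite[Proposition~1.5]{BT}, in which $\beta$ itself is a staircase.

\begin{prop}\label{sufficient}
Let $\beta\in B_n$ be band-positive, with closure a knot $K$. If $\beta^p$ is a staircase and $q\ge n$, then $K_{p,q}$ is the closure of a staircase on $pn$ strands.
\end{prop}
\begin{proof}
The cable is the closure of $\kappa=c(\beta)\,d\,d_1^{q-n}$. Write $\beta^p=\delta_nw$ with $w$ band-positive. Moving the $d_i$ past the factors $c(\beta)$ gives
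\[ \kappa^p=c(\beta^p)\,d^pe=\delta_{pn}^p\,c(w)\,e, \]
where $e$ is a product of non-negative powers of the $d_i$. Apply \ref{cabledelta} and \ref{root}.
\end{proof}

\section{Closed orbits of staircases}\label{orbits}

\subsection{Walls}\label{walls}
Let $P$ be a disk with small round holes. A system of \emph{walls} consists of disjoint arcs, one from each hole to the outer boundary. (Ito and Wiest \cite{IW} use crossings with such walls to measure dual Garside length.) Thicken the walls to thin strips. On each strip, pull back a fixed non-negative bump form of total mass $1$ from the cross-section. This gives a closed $1$-form $\omega$ on $P$, supported in the strips, which we orient to have integral $1$ counterclockwise around each hole.

Let $h$ be a diffeomorphism of $P$ which fixes the outer boundary and represents a braid with closure $L$ and axis $A$. There is a unique function $u_h$, zero on the outer boundary, with $h^*\omega-\omega=du_h$. Clearly
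\begin{equation}\label{cocycle}
u_{g\circ h}=u_g\circ h+u_h .
\end{equation}
The mapping torus $P\times[0,1]/(x,1)\sim(h(x),0)$ is $E(L\cup A)$. Let $\chi(t)$ be non-decreasing, equal to $0$ near $t=0$ and to $1$ near $t=1$. Then
\[ \eta=\omega+d(\chi u_h) \]
is a closed form on the mapping torus. It has integral $1$ on the meridians of $L$ and $0$ on the meridian of $A$, so it represents $\ell$. Its integral along $\{x\}\times[0,1]$ is $u_h(x)$. In particular, the orbit of a fixed point $x$ has linking number $u_h(x)$ with $L$.

Call a disk $Z$ \emph{adapted} if it meets only the walls of the holes it contains, each in an initial segment. Give $Z$ a thin outer collar, with coordinates $(\theta,r)$ in which $\omega=f(\theta)\,d\theta$ and $f\ge0$.

Suppose that $g$ is the identity outside $Z$ and its collar, preserves $\omega$ on $Z$, and is $(\theta,r)\mapsto(\theta+\psi(r),r)$ on the collar. Here $\psi\ge0$, and $\psi$ vanishes on the outer edge. Then on the collar
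\begin{equation}\label{collar}
u_g(\theta,r)=\int_\theta^{\theta+\psi(r)}f\ \ge0,
\end{equation}
while $u_g$ is constant on $Z$ and zero outside the collar.

If $Z$ contains $k$ holes, this applies to the full twist about $Z$, and gives $u_g=k$ on $Z$. It applies to the half twist if $Z$ and its strips are symmetric under a half-turn, and gives $u_g=k/2$ on $Z$. For $k=2$ such a symmetry always exists, since the configuration is diffeomorphic to a symmetric one.

\subsection{Periods bound numbers of strands}

\begin{prop}\label{flow}
Let the knot $K$ be the closure of a staircase $\beta\in B_n$, with axis $A$. There are a transverse flow on $E(K)$ and an invariant tubular neighborhood $N$ of $A$ with the following properties.
\begin{enumerate}
\item Outside $N$, the flow is the suspension of a representative of $\beta$. Each closed orbit $\gamma$ there is a closed braid about $A$ with at most $\ell(\gamma)$ strands.
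\item Each closed orbit $\gamma\subset N$ is a closed braid in $N$ with $\ell(\gamma)/n$ strands.
\end{enumerate}
In particular $b(\gamma)\le\ell(\gamma)$ for every closed orbit $\gamma$.
\end{prop}
\begin{proof}
Put the holes at the vertices of a regular polygon, with radial walls. Let $P'$ be $P$ minus a thin collar of the outer boundary. A thin neighborhood of a chord is adapted, so each band has a representative supported in $P'$ with $u\ge0$. Represent $\delta$ by the map which rotates $P'$ by $2\pi/n$. By \eqref{collar}, this has $u=1$ on $P'$. By \eqref{cocycle}, $\beta$ thus has a representative $h$ which preserves $P'$ and has $u_h\ge1$ there.

Let $M$ be the mapping torus of $h|P'$, and let $N$ be the complementary solid torus about $A$. A closed orbit $\gamma\subset M$ with $k$ strands has $\ell(\gamma)=\int_\gamma\eta\ge k$.

Average $\eta$ under the suspension flow over the time interval $[0,2]$. The result is a closed form in the class $\ell$ which is positive on the flow. So it defines a fibration $M\to S^1$ transverse to the flow. Its fibers meet $\partial N$ in curves on which $\ell$ vanishes. These are meridians of $N$, since $\ell(A)=n\ne0$. Extend the fibration over $N$ by meridian disks, and extend the vector field transversely to them. This gives (1) and (2). The last statement follows because $N$ is unknotted.
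\end{proof}

\begin{thm}\label{necessary}
Let $p\ge2$ and $q\ge1$ be coprime. If $K_{p,q}$ is $\T$-positive, then $q\ge b(K)$.
\end{thm}
\begin{proof}
We may assume that $K$ is non-trivial. Write $E(K_{p,q})=C\cup E(K)$, where $C$ is the cable space. Since $K_{p,q}$ is fibered, so is $K$, and the fibration can be taken to restrict to fibrations of both pieces \cite[\S4]{EN}. On $C$ it can be taken transverse to the circle action. Choose a transverse flow which is this circle action on $C$.

The regular orbits in $C$ have period $pq$. The singular orbit $\gamma$ is a copy of $K$ and has period $q$. Its local return map is a rotation of order $p$, so it is non-degenerate. Closed orbits in $E(K)$ have period divisible by $p$. Thus $\gamma$ is the only closed orbit of period $q$.

The quotient of $\pi_1(C)$ by the regular fiber is $\Z/p*\Z$. In it, $\gamma$ generates the factor $\Z/p$, whose preimage is $\langle\gamma\rangle\cong\Z$. The two boundary subgroups have infinite cyclic images. So in $\pi_1(C)$ the element $\gamma$ is neither a proper power nor conjugate into a boundary subgroup. It therefore fixes just one vertex of the Bass--Serre tree of $\pi_1(C)*_{\Z^2}\pi_1(E(K))$. It follows that $\gamma$ is neither a proper power nor peripheral in $\pi_1(E(K_{p,q}))$.

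By \ref{continue}, the flow given by \ref{flow} for $K_{p,q}$ has a closed orbit isotopic to $\gamma$. Hence $b(K)\le q$.
\end{proof}

\begin{rem}
The companion of a $\T$-positive cable need not be $\T$-positive. Let $K$ be the $(2,1)$-cable of the positive trefoil, which is not $\T$-positive by \ref{necessary} (or see \cite{BT}). It is the closure of $\beta=c(\s_1^3)d_1\in B_4$, and $\beta^4=\delta_4^2\,c(\s_1^{11})$. By \ref{sufficient}, $K_{p,q}$ is $\T$-positive for all coprime $p,q\ge4$.
\end{rem}

\section{The knots $K_m$}\label{examples}

Fix $m\ge4$. We describe one knot by two braids, a staircase on $2m+3$ strands and a braid on $m+5$ strands whose square is a staircase. We then find a closed orbit of period $1$ which rules out staircases on fewer than $2m+2$ strands.

\subsection{Two braids}\label{twobraids}
The closures of the $3$-braids
\[ \s_1^3\s_2^2\s_1^3\s_2\qquad\text{and}\qquad \s_1^3\s_2\s_1^3\s_2^2 \]
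are related by a flype \cite{BM}. The flype is an isotopy supported in a ball around the tangle formed by the letters $\s_2$ and the arcs in the third position. It fixes both blocks $\s_1^3$, and any further strands placed to the left. Call the components of this link $Y$ and $J$, where $J$ enters the first block in the first position.

Moving the first letter of each word to the end gives
\[
\alpha=\s_1^2\s_2^2\s_1^2\,(\s_1\s_2\s_1),\qquad
\alpha'=\s_1\,(\s_1\s_2\s_1)\,\s_1^2\s_2^2\s_1 .
\]
The strands of $\alpha$ start in the order $Y,J,Y$, and those of $\alpha'$ in the order $Y,J,J$. In each word, the six letters outside the parentheses are crossings between $Y$ and $J$. The self-writhes of $(Y,J)$ are $(1,0)$ in $\alpha$ and $(0,1)$ in $\alpha'$.

Replace each strand of $Y$ by a bundle of $m$ strands, and each strand of $J$ by a bundle of two. Replace each letter outside the parentheses by the following braid on the $m+2$ strands concerned:
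\[
X=\begin{cases}
\s_1^{-1}\Delta_{m+2}&\text{if $J$ starts on the left,}\\
\s_{m+1}^{-(m+1)}\Delta_{m+2}&\text{if $J$ starts on the right.}
\end{cases}
\]
Both are band-positive by \ref{absorb}. Let $X_1,\dots,X_6$ and $X'_1,\dots,X'_6$ be the braids so obtained from $\alpha$ and $\alpha'$. Put
\begin{align*}
\beta_0&=X_1\cdots X_6\;G_{2m+2,\,m+1}&&\in B_{2m+2},\\
\beta_0'&=\Delta_m^3\,X_1'\;\s_1^{-1}G_{m+4,\,m+3}\;X'_2\cdots X'_6&&\in B_{m+4}.
\end{align*}
These are band-positive as well.

\begin{lem}\label{flype}
Let $U$ be any braid on the strands $1,\dots,m+2$ together with some further strands to their left. Then $U\beta_0$ and $U\beta_0'$ have isotopic closures, by an isotopy fixing $U$.
\end{lem}
\begin{proof}
Outside $U$, the bundles lie on two ribbons along $Y$ and $J$, and each ribbon passes through $U$ once. The flype matches the cores of the ribbons and fixes $U$ and the further strands. It remains to compare framings. We count half twists relative to the Seifert framing, so a self-crossing counts as two.

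The six braids $X$ include three of each kind. Together they contribute $6$ to $Y$ and $-3m$ to $J$. Each factor $G$ contains a half twist of all three bundles, besides its powers of a generator in a $J$-bundle. The totals are
\[
\begin{array}{lll}
 & Y & J\\
\beta_0:\ & 6+2+2=10,\quad & -3m+(1-m)=1-4m,\\
\beta_0':\ & 6+1+3=10, & -3m+\bigl(2-(m+3)\bigr)+2=1-4m.
\end{array}
\]
They agree.
\end{proof}

By this count, the closure of $\beta_0$ has $m+1$ components: parallel copies $Y_1,\dots,Y_m$ of $Y$, and the $(2,1-4m)$-cable $J^*$ of $J$. They contain the strands $1,\dots,m$ and $m+1$ respectively. Add one strand, numbered $0$, on the left, and put
\[
U=a_{0,m+1}^3\,a_{0,m}^3\cdots a_{0,1}^3,\qquad \beta=U\beta_0,\qquad \beta'=U\beta'_0 .
\]
The factors of $U$ join the new strand to each component in turn. So the common closure of $\beta$ and $\beta'$ is a knot $K_m$. It is non-trivial by Bennequin's inequality, since the exponent sum of $\beta$ exceeds its number of strands.

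\begin{prop}\label{stairs}
The braids $\beta$ and $(\beta')^2$ are staircases, on $2m+3$ and $m+5$ strands respectively.
\end{prop}
\begin{proof}
The word $U$ ends in $\s_0=a_{0,1}$. By \ref{absorb} and (G1), $\beta_0$ is $\delta_{2m+2}$ times a band-positive braid. So $\beta$ has a band-positive expression containing $\s_0\s_1\cdots\s_{2m+1}$, and is a staircase.

Now write $G=G_{m+4,m+3}$, $Q=\Delta_m^3X_1'$, and $R=X'_2\cdots X'_6$. We have $\s_1^{-1}G=G\s_{m+3}^{-1}$. The generator $\s_{m+3}$ twists the third bundle. It commutes with $U$ and $Q$, which do not involve that bundle, and with $R$, which returns that bundle to its place. Hence
\[
(\beta')^2=U\,Q\,G\,R\cdot U\,Q\,\bigl((\s_1\s_{m+3})^{-1}G\bigr)R .
\]
The factor in parentheses is band-positive by \ref{absorb} and (G3). As before, $UQG$ has a band-positive expression containing $\s_0\delta_{m+4}$.
\end{proof}

\subsection{The core of the cable}
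Put the hole numbered $i$ at the real point $i-m-\frac32$, for $0\le i\le 2m+2$. The two strands of the $J$-bundle then start at $\pm\frac12$. The arcs defining $U$ can be taken in the open third quadrant. Let $\gamma$ be the closed strand which stays at the origin during $U$, and follows the core of the $J$-bundle during $\beta_0$.

The next proof uses the familiar bound on meridional rank by reflection representations, cf.\ \cite{BBK}.

\begin{prop}\label{rank}
If $K_m\cup\gamma$ is isotopic to a closed braid in which $\gamma$ has one strand and $K_m$ has $n$ strands, then $n\ge2m+2$.
\end{prop}
\begin{proof}
Let $\s_i$ act on tuples by $(x_i,x_{i+1})\mapsto(x_ix_{i+1}x_i^{-1},x_i)$. Then $\s_i^3$ fixes any pair satisfying the braid relation. The triple of transpositions $((12),(13),(14))$ is fixed by $\s_1^3$, and is sent by $\s_2^2$ to $((12),(14),(34))$. That triple is fixed by $\s_1^3$, and is sent back to the first by $\s_2$. So the group of $Y\cup J$ maps onto $S_4$. It thus acts irreducibly on $\R^3$, with all meridians acting as reflections.

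Consider the link $Y_1\cup\dots\cup Y_m\cup J^*\cup\gamma$, before $U$ is inserted. For $1\le i\le m$, the sublink $Y_i\cup\gamma$ is a copy of $Y\cup J$. It gives a representation $V_i=\R^3$ of the group of the link, in which the meridians of the other components act trivially. Let $V_{m+1}=\R$, with the meridian of $J^*$ acting as $-1$ and all other meridians acting trivially. Let $V_0=\R e_0$ be trivial. Put $V=\bigoplus_{i=0}^{m+1}V_i$, so that $\dim V=3m+2$.

Use the meridians $x_0,x_1,\dots$ whose tails lie in the lower half-plane. For $1\le i\le m+1$, the meridian $x_i$ acts as a reflection $1-v_i\otimes f_i$. Here $v_i\in V_i$, the functional $f_i$ vanishes on the other summands, and $f_i(v_i)=2$. Let $e_0^*$ be the coordinate on $V_0$, and let $x_0$ act as $1-v_0\otimes f_0$, where
\[
v_0=e_0-\tfrac12\sum_{i=1}^{m+1}v_i,\qquad
f_0=\tfrac{3-m}{2}\,e_0^*-\tfrac12\sum_{i=1}^{m+1}f_i .
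\]
Then $f_0(v_0)=2$ and $f_0(v_i)=f_i(v_0)=-1$. So $x_0$ acts as a reflection satisfying the braid relation with each of $x_1,\dots,x_{m+1}$.

We have defined a representation of the fundamental group of the disk, punctured at the holes and at the origin. It is invariant under $\beta_0$ (with the strand $\gamma$ included) by construction. It is invariant under each $a_{0,i}^3$ by the braid relations. So it descends to $\Gamma=\pi_1(E(K_m\cup\gamma))$.

The subspace $\sum_{g\in\Gamma}(1-g)V$ contains $V_1,\dots,V_{m+1}$ and $v_0$, so it is $V$. The same sum is obtained when $g$ runs over any generating set. The rank of $1-g$ is $1$ for a meridian of $K_m$, and $m$ for a meridian of $\gamma$. A closed braid as in the statement gives a generating set consisting of $n$ meridians of $K_m$ and one of $\gamma$. Hence $n+m\ge3m+2$.
\end{proof}

\subsection{Persistence of the core}

\begin{lem}\label{fixed}
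The braid $\beta$ has a representative $h$ such that
\begin{enumerate}
\item the origin is an isolated fixed point of index $1$, its orbit is $\gamma$, and $\ell(\gamma)=1$;
\item if $\gamma'$ is the orbit of any other fixed point and $\ell(\gamma')=1$, then $\gamma'$ is not isotopic to $\gamma$ in $E(K_m)$.
\end{enumerate}
\end{lem}
\begin{proof}
Take round disks $Z_0,Z_L,Z_R,Z_J$, centered on the real axis, containing the holes with numbers in
\[ [1,2m+2],\quad[1,m+2],\quad[m+1,2m+2],\quad[m+1,m+2] \]
respectively. Let $Z_0$ and $Z_J$ be centered at the origin. Arrange that $Z_L$ and $Z_R$, with their collars, lie in $Z_0$. Arrange also that the union $Z_J^+$ of $Z_J$ and its collar lies in $Z_L\cap Z_R$.

Let the walls of holes $0,\dots,m+1$ go straight up, and the others straight down. Tilt them slightly, keeping the central symmetry on $Z_0$ and its collar, so that they cross the collars of $Z_0$ and $Z_J$ radially. All four disks are then adapted, and on those two collars we may use polar coordinates.

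Let $T_L,T_R,T_J$ be the full twists about $Z_L,Z_R,Z_J$, and let $\rho$ be the half twist about $Z_0$, all as in \S\ref{walls}. The products $X_1X_2$, $X_3X_4$, $X_5X_6$ are the full twists about $Z_L$, $Z_R$, $Z_L$, each multiplied by $\s_{m+1}^{-(m+2)}$. Also $G_{2m+2,m+1}=\s_{m+1}^{-m}\Delta_{2m+2}$. So $\beta_0$ is represented by
\[ h_0=T_J^{-(2m+3)}\circ\rho\circ T_L\circ T_R\circ T_L . \]
Represent $U$ by a map $h_U$ with $u_{h_U}\ge0$, supported in a thin neighborhood $W$ of its arcs. The set $W$ lies in the open left half-plane, and meets the collars of $Z_0$ and $Z_J$ only in the open third quadrant. Put $h=h_0\circ h_U$.

Let $x$ be a fixed point of $h$, and put $x'=h_U(x)$. Then $h_0(x')=x$ and $u_h(x)\ge u_{h_0}(x')$. Either $x\notin W$ and $x'=x$, or both points lie in $W$. Each of the following four regions is invariant under $h_0$, so $x$ and $x'$ lie in the same one.

\emph{The disk $Z_J$.} Here $h_0(z)=-z$, and
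\[ u_{h_0}=3(m+2)+(m+1)-2(2m+3)=1. \]
Since $W$ and $-W$ are disjoint, the only fixed point is the origin. This proves (1).

\emph{The collar of $Z_J$.} By \eqref{collar} and the same calculation, $u_{h_0}(x')$ is $1$ plus the integral of $\omega$ along a counterclockwise circular path from $-x'$ to $x$. If $x'=x$, the path covers at least half a circle. Otherwise it runs from the first quadrant to the third, and so crosses the wall in the second. In either case $u_h(x)\ge2$.

\emph{The region $Z_0\setminus Z_J^+$.} Here $\rho$ contributes $m+1$, the twists $T_L$ and $T_R$ contribute non-negatively, and $T_J$ contributes nothing. So $u_h(x)\ge m+1$.

\emph{The exterior of $Z_0$.} Here $h_0$ rotates each circle of the collar by an angle in $[0,\pi]$, and is the identity elsewhere. If $x\notin W$, then $u_h(x)=0$. If $x\in W$, then either $h_0$ does not move $x'$, or $x$ and $x'$ both lie in the third quadrant and the rotation from $x'$ to $x$ stays in that quadrant. So during $\beta_0$ the orbit $\gamma'$ stays to the left of the other strands, outside $Z_0$, and its motion can be absorbed into $U$. Thus $K_m\cup\gamma'$ is the closure of $U'\beta_0$, where $U'$ involves only $\gamma'$ and the strands $0,\dots,m+1$. By \ref{flype} it is also the closure of $U'\beta_0'$, in which $\gamma'$ has one strand and $K_m$ has $m+5$. Since $m+5<2m+2$, Proposition \ref{rank} shows that $\gamma'$ is not isotopic to $\gamma$. This proves (2).
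\end{proof}

\begin{prop}\label{persist}
Every transverse flow on $E(K_m)$ has a closed orbit isotopic to $\gamma$.
\end{prop}
\begin{proof}
Apply \ref{flow} to the staircase $\beta$, and let $M$ be the exterior of $N$ in $E(K_m)$. The orbits of period $1$ are exactly the one-strand orbits in $M$ on which $\ell=1$. After a small perturbation they are finite in number. The index of each is that of its local return map. It is therefore the same whether we use the braid fibration of $M$ or the fibration of $E(K_m)$.

Group these orbits by their free homotopy classes in $M$. The indices of these classes can be computed from the representative $h$ of \ref{fixed}. So the class of $\gamma$ has index $1$, and its orbits are isotopic to $\gamma$. Any other class with $\ell=1$ and non-zero index consists of orbits which are not isotopic to $\gamma$ in $E(K_m)$.

But orbits of period $1$ which are freely homotopic in $E(K_m)$ are isotopic there. So none of the other classes of non-zero index merges with that of $\gamma$ in $E(K_m)$. The free homotopy class of $\gamma$ in $E(K_m)$ thus has index $1$. By \S\ref{flows}, every transverse flow has an orbit in this class, and that orbit is isotopic to $\gamma$.
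\end{proof}

\begin{cor}\label{lower}
$s(K_m)\ge2m+2$.
\end{cor}
\begin{proof}
Let $K_m$ be the closure of any staircase, on $n\ge2$ strands, and take the flow given by \ref{flow}. By \ref{persist}, it has an orbit isotopic to $\gamma$, of period $1$. This orbit cannot lie in $N$, where periods are multiples of $n$. So it is a one-strand closed braid about the axis of the staircase, and \ref{rank} applies.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{Assembly}
Part (1) follows from \ref{homog}: a positive diagram is homogeneous, and the word obtained from it has only positive letters. Parts (2A) and (2B) are \ref{necessary} and \ref{sufficient}.

For (3), the knot $K_m$ is $\T$-positive by \ref{stairs}, and $s(K_m)\ge2m+2$ by \ref{lower}. It is also the closure of the band-positive braid $\beta'$ on $m+5$ strands, so $b(K_m)\le m+5$. Since $(\beta')^2$ is a staircase, so is $(\beta')^p$ for every $p\ge2$. By \ref{sufficient}, the $(p,q)$-cable of $K_m$ is $\T$-positive whenever $q\ge m+5$. \qed

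\begin{rem}
For example, $K_4$ has no staircase on fewer than $10$ strands, yet its $(2,9)$-cable is $\T$-positive. We do not decide whether the necessary condition $q\ge b(K)$ is sufficient for every $\T$-positive knot $K$.
\end{rem}

\begin{thebibliography}{BKL}

\bibitem[AF]{AF} D. Asimov and J. Franks, \emph{Unremovable closed orbits}, Geometric Dynamics, Lecture Notes in Math. 1007, Springer, 1983.

\bibitem[BBK]{BBK} S. Baader, R. Blair, and A. Kjuchukova, \emph{Coxeter groups and meridional rank of links}, Math. Ann. \textbf{379} (2021).

\bibitem[Ba]{Ba} I. Banfield, \emph{Almost all strongly quasipositive braid closures are fibered}, arXiv:1610.09664.

\bibitem[BKL]{BKL} J. Birman, K. H. Ko, and S. J. Lee, \emph{A new approach to the word and conjugacy problems in the braid groups}, Adv. Math. \textbf{139} (1998).

\bibitem[BM]{BM} J. Birman and W. Menasco, \emph{Studying links via closed braids III: classifying links which are closed $3$-braids}, Pacific J. Math. \textbf{161} (1993).

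\bibitem[BT]{BT} B. Bode and P. Tru\"ol, \emph{On $\T$-positive links}, arXiv:2605.10502.

\bibitem[Cr]{Cr} P. Cromwell, \emph{Homogeneous links}, J. London Math. Soc. (2) \textbf{39} (1989).

\bibitem[EN]{EN} D. Eisenbud and W. Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Studies 110, Princeton, 1985.

\bibitem[Fu]{Fu} D. Futer, \emph{Fiber detection for state surfaces}, Algebr. Geom. Topol. \textbf{13} (2013).

\bibitem[Ga]{Ga} D. Gabai, \emph{The Murasugi sum is a natural geometric operation}, I and II, Contemp. Math. \textbf{20} (1983) and \textbf{44} (1985).

\bibitem[IW]{IW} T. Ito and B. Wiest, \emph{Lawrence--Krammer--Bigelow representations and dual Garside length of braids}, Geom. Topol. \textbf{19} (2015).

\bibitem[Ji]{Ji} B. Jiang, \emph{Lectures on Nielsen fixed point theory}, Contemp. Math. 14, Amer. Math. Soc., 1983.

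\bibitem[LL]{LL} E.-K. Lee and S.-J. Lee, \emph{Some power of an element in a Garside group is conjugate to a periodically geodesic element}, Bull. Lond. Math. Soc. \textbf{40} (2008).

\bibitem[Ru]{Ru} L. Rudolph, \emph{Hopf plumbing, arborescent Seifert surfaces, baskets, espaliers, and homogeneous braids}, Topology Appl. \textbf{116} (2001).

\bibitem[Wa]{Wa} F. Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. (2) \textbf{87} (1968).

\end{thebibliography}

\end{document}
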